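\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Erd\H{o}s--Moser Problem in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in Hal\'asz's bound $O(n^{-1-d/2})$ for the probability that a random subset sum of $n$ distinct vectors of $\R^d$ takes a given value. When every hyperplane through the origin contains $o(n)$ of the vectors, the constant is $\kappa_d((2d+4)/\pi)^{d/2}$, where $\kappa_d$ is the volume of the unit ball, and every extremal set agrees, up to $o(n)$ elements, with the set of points of a lattice in an ellipsoid. When a hyperplane may contain a fixed proportion of the vectors, the constant is given by a variational formula. We also find the best constant when the value is replaced by an arbitrary compact target set and the vectors are at mutual distance at least one. For large balls, it is governed by the sphere packing density of $\R^d$.
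\end{abstract}

\maketitle

\section{Introduction}

The concentration probability of a finite set $A\subseteq\R^d$ is
$$\rho(A)=\max_{x\in\R^d}\PP(S_A=x),$$
where $S_A$ is the sum of a uniformly random subset of $A$. Bounds for this quantity, and for the probability that $S_A$ falls in a given ball, are the subject of Littlewood--Offord theory; see the survey \cite{NVsurvey}. For vectors of length at least one, with repetitions allowed, sharp bounds were found by Erd\H{o}s \cite{Erdos45} on the line and by Kleitman \cite{Kleitman} and Frankl and F\"uredi \cite{FF} in higher dimensions.

Erd\H{o}s and Moser \cite{Erdos65} asked what happens for $n$ distinct real numbers. S\'ark\"ozy and Szemer\'edi \cite{SS} proved that $\rho(A)=O(n^{-3/2})$, and Stanley \cite{Stanley} showed that an arithmetic progression centered as nearly as possible at $0$ is extremal. This gives the sharp bound
\begin{equation}\label{eq:stanley}
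\rho(A)\le\left(\sqrt{24/\pi}+o(1)\right)n^{-3/2}.
\end{equation}
Nguyen \cite{Nguyen} found an analytic proof of \eqref{eq:stanley} and described the sets which come close to equality.

In $\R^d$, distinctness alone gives nothing new, since the vectors may all lie on a line. Hal\'asz \cite{Halasz} proved in 1977 that, if $\theta<1$ and no hyperplane through the origin contains more than $\theta n$ of the $n$ elements of $A$, then
\begin{equation}\label{eq:halasz}
\rho(A)\le C(d,\theta)\,n^{-1-d/2}.
\end{equation}
The integer points of a ball show that the exponent is correct. The inverse theorems of Tao and Vu \cite{TV} and of Nguyen and Vu \cite{NV} give structural information on sets with large concentration, but with unspecified constants. Ferber, Jain and Zhao \cite{FJZ} studied the constant in the companion bound $O(n^{-d/2})$, in which the vectors need not be distinct. Under the hypothesis of \eqref{eq:halasz}, Carpenter, Defant and Kravitz \cite{CDK} found the order of the least possible number of values of $S_A$. As far as we know, the best constant in \eqref{eq:halasz} has not been determined for any $d\ge2$. Here we find it, asymptotically in $n$, for every $d$ and $\theta$.

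Let $\kappa_d$ be the volume of the closed unit ball $B\subseteq\R^d$ and put
\begin{equation}\label{eq:cd}
c_d=\kappa_d\left(\frac{2d+4}{\pi}\right)^{d/2},
\end{equation}
so that $c_1=\sqrt{24/\pi}$ and $c_2=8$. In Section \ref{sec:discrete} we prove that
\begin{equation}\label{eq:main}
\rho(A)\le(c_d+o(1))\,n^{-1-d/2}
\end{equation}
whenever every hyperplane through the origin contains $o(n)$ elements of $A$, and that this is best possible. This is the case $\theta=0$ of Theorem \ref{thm:discrete}. For general $\theta$, the best constant $c_d(\theta)$ is a supremum over configurations made of balls lying in parallel affine subspaces, and it can exceed $c_d$.

Section \ref{sec:equality} treats the inverse problem. By Theorem \ref{thm:inverse}, asymptotic equality in \eqref{eq:main} forces $A$ to agree, apart from $o(n)$ elements, with the intersection of a lattice and an ellipsoid centered at the origin.

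Hal\'asz proved \eqref{eq:halasz} in a stronger, metric form, in which the vectors are at mutual distance at least one and the single value $x$ is replaced by a ball. For a compact set $D\subseteq\R^d$, write
$$\rho(A,D)=\sup_{x\in\R^d}\PP(S_A\in x+D).$$
Suppose that the elements of $A$ are at mutual distance at least one and that only $o(n)$ of them lie within bounded distance of any hyperplane through the origin. Theorem \ref{thm:continuous} in Section \ref{sec:continuous} then gives
\begin{equation}\label{eq:target}
\rho(A,D)\le(c_d\,\nu(D)+o(1))\,n^{-1-d/2},
\end{equation}
where $\nu(D)$ is a packing constant, and shows that this is best possible for every $D$. We have $\nu(D)=1$ if $D$ has diameter less than one, while $\nu(RB)\sim\delta_d(2R)^d$ as $R\to\infty$, where $\delta_d$ is the maximal density of a sphere packing in $\R^d$. Thus an explicit evaluation of the best constant for all balls would solve the sphere packing problem.

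The proofs compare the distribution of $S_A$ at two scales. If $x$ is a most likely value, then $x+a$ is almost as likely for nearly every $a\in A$. On the other hand, a Gaussian estimate limits the total probability of any region of the size of $A$. Together, these facts bound the density of $A$, and it remains to minimize a covariance determinant, which we do one section at a time. Passing from one likely value to many goes back to \cite{SS}, our Fourier estimates follow the method of \cite{Halasz}, and the role of the variance for $d=1$ was brought out in \cite{Nguyen}. Unlike \cite{Nguyen,NV}, we use no theorem of Freiman type. We argue by compactness and obtain no rate for the $o(1)$ terms.

Throughout, $d$ is fixed, hyperplanes contain the origin, and lattices have full rank. Asymptotic statements refer to a sequence of sets $A=A_n$ with $|A_n|=n$, where $n$ runs through an infinite set of integers. We usually omit the index $n$, and we write $q=n^{-1-d/2}$. The Fourier transform is $\widehat h(\xi)=\int h(x)e^{-2\pi i\ip{\xi}{x}}dx$.

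\section{The Discrete Case}\label{sec:discrete}

The candidates for extremal sets in \eqref{eq:halasz} are built as follows. Write $\Z^d=\Z^r\times\Z^s$, distribute the $n$ points among the sections $\Z^r\times\{j\}$ in fixed proportions $w_j$, and in each section take the points nearest to $(0,j)$. The next definition records the constant obtained in this way.

\begin{definition}
Let $0\le\theta<1$ and let $d=r+s$ with $r\ge1$ and $s\ge0$. A {\rm $\theta$-profile} is a probability distribution $w=(w_j)$ on $\Z^s$, with finite second moments, which gives mass at most $\theta$ to every hyperplane of $\R^s$. We put
$$c(w)=c_r\left(\frac2\pi\right)^{s/2}\Big(\sum_jw_j^{1+2/r}\Big)^{-r/2}\det\Big(\sum_jw_j\,jj^{T}\Big)^{-1/2},$$
and we let $c_d(\theta)$ be the supremum of $c(w)$ over all $s\le d-1$ and all $\theta$-profiles $w$.
\end{definition}

For $s=0$ there is one profile, the determinant is $1$, and $c(w)=c_d$. For $s=1$ the hyperplane condition reads $w_0\le\theta$. In the plane, for instance,
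$$c_2(\theta)=\max\Big\{8,\ \sup_{w_0\le\theta}\frac{\sqrt{48}}{\pi}\Big(\sum_jw_j^3\cdot\sum_jj^2w_j\Big)^{-1/2}\Big\}.$$
Three rows with proportions $3/10$, $2/5$, $3/10$ give $c_2(2/5)>8.28$, so they do better than a disc.

\begin{theorem}\label{thm:discrete}
Let $0\le\theta<1$, and let $A\subseteq\R^d$ be sets of $n$ elements with at most $(\theta+o(1))n$ elements in any hyperplane. Then
$$\rho(A)\le(c_d(\theta)+o(1))\,n^{-1-d/2},$$
and there are such sets for which equality holds. Moreover, $c_d(\theta)$ is finite and $c_d(0)=c_d$.
\end{theorem}

Call a set {\it separated} if any two of its points are at distance at least $1$. We will use the following two classical results. Both were stated for sums with random signs, which differ from subset sums by a translation and a factor of $2$.

\begin{theorem}[Hal\'asz \cite{Halasz}]\label{thm:halasz}
Let $\delta>0$, and let $A\subseteq\R^d$ be a separated set of $n$ elements. Suppose that, for every unit vector $e$, at least $\delta n$ elements $a\in A$ satisfy $|\ip{e}{a}|\ge1$. Then $\rho(A,B)\le Cn^{-1-d/2}$, where $C$ depends only on $d$ and $\delta$.
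\end{theorem}

\begin{theorem}[Erd\H{o}s \cite{Erdos45}]\label{thm:erdos}
If at least $m\ge1$ terms of a finite real sequence have absolute value at least $L>0$, then the sum of a uniformly random subsequence lies in a given half-open interval of length $L$ with probability at most $m^{-1/2}$.
\end{theorem}

We begin with the extremal problem for measures to which Theorem \ref{thm:discrete} will be reduced. For a probability measure $\mu$ on $\R^d$ which is not carried by a hyperplane, put
$$G(\mu)=\left(\frac2\pi\right)^{d/2}\det\Big(\int xx^T\,d\mu(x)\Big)^{-1/2},$$
with $G(\mu)=0$ if the second moment of $\mu$ is infinite. Let $\lambda$ be the product of Lebesgue measure and counting measure on $\R^r\times\Z^s$. Given a profile $w$, let $B_j\subseteq\R^r$ be the centered ball of volume $w_j$, and let $\mu_w$ be the restriction of $\lambda$ to $\bigcup_jB_j\times\{j\}$.

\begin{lemma}\label{lem:moment}
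Let $r\ge1$.
\begin{itemize}
\item[(a)] For every profile $w$, we have $G(\mu_w)=c(w)$.
\item[(b)] Let $\mu\le M\lambda$ be a probability measure with finite second moments which gives mass at most $\theta$ to every hyperplane. Then its projection $w$ to $\Z^s$ is a $\theta$-profile and $G(\mu)\le Mc(w)$. If $s=0$, equality holds only when $\mu$ is uniform on a centered ellipsoid of volume $1/M$.
\item[(c)] Every $0$-profile with $s\ge1$ has $c(w)<c_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Write points as $(u,v)\in\R^r\times\Z^s$, and put $\beta=\kappa_r^{-2/r}/(r+2)$, so that $c_r=(2/(\pi\beta))^{r/2}$. The second moment matrix of $\mu_w$ is block diagonal, with blocks $\beta\sum_jw_j^{1+2/r}I_r$ and $\sum_jw_jjj^T$. This gives (a).

In (b), $w$ is a $\theta$-profile because the preimage of a hyperplane is a hyperplane. In particular, $\sum_jw_jjj^T$ is invertible. A shear $(u,v)\mapsto(u-Cv,v)$ makes the second moment matrix of $\mu$ block diagonal, and a linear map of determinant one in the variable $u$ then makes the first block scalar. These maps preserve $\lambda$, $w$ and $G(\mu)$. Among measures on $\R^r$ of mass $w_j$ and density at most $M$, the integral of $|u|^2$ is uniquely minimized by the one with density $M$ on a centered ball. Hence the scalar is
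$$\frac1r\int|u|^2\,d\mu\ge\beta M^{-2/r}\sum_jw_j^{1+2/r},$$
and (b) follows, together with its case of equality.

If $s\ge2$, every point of $\Z^s$ lies in a hyperplane, so there is no $0$-profile. Thus in (c) we have $s=1$ and $w_0=0$. Consider
$$K=\bigcup_{j>0}B_j\times[j-1,j]\ \cup\ \bigcup_{j<0}B_j\times[j,j+1].$$
This set has volume $1$. The uniform measure $\mu_K$ on it has a diagonal second moment matrix, with the same first block as $\mu_w$ and a strictly smaller last entry. By (a), and by (b) with $s=0$, we get $c(w)<G(\mu_K)\le c_d$.
\end{proof}

The next lemma will supply all our examples. The {\it empirical measure} of a finite set is the uniform probability measure on it.

\begin{lemma}\label{lem:lower}
Let $\Lambda$ be a fixed lattice, let $D_0\subseteq\Lambda$ be finite and nonempty, and let $A\subseteq\Lambda$. Let $T=T_n$ be invertible linear maps of bounded norm such that the sets $TA$ are uniformly bounded and their empirical measures converge weakly to a measure $\mu$ not carried by a hyperplane. Then
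$$\rho(A,D_0)\ge(G(\mu)-o(1))\,|D_0|\,n^{-d/2}\,|\det T|\det\Lambda.$$
\end{lemma}

\begin{proof}
Put $U=n^{-1/2}T$. By the central limit theorem, $U(S_A-\E S_A)$ converges in law to the centered Gaussian measure $\gamma$ with covariance $\frac14\int xx^Td\mu$. The density of $\gamma$ at $0$ is $G(\mu)$. Fix $\eps>0$ and let $W=\{x\in\Lambda:|U(x-\E S_A)|\le\eps\}$. Then
$$\sum_{x\in W-D_0}\PP(S_A\in x+D_0)\ge|D_0|\,\PP(S_A\in W)=|D_0|\,\gamma(\eps B)+o(1).$$
Since $\|U\|\to0$, the number of terms on the left is asymptotic to $\vol(\eps B)/(|\det U|\det\Lambda)$. Take the largest term, and then let $\eps\to0$.
\end{proof}

We now turn to the upper bound. We work in a metric setting, which will also serve in Section \ref{sec:continuous}.

\begin{definition}
Let $0\le\theta<1$. A sequence of sets $A\subseteq\R^d$ is {\rm $\theta$-spread} if the sets are separated and, for every fixed $\ell>0$, at most $(\theta+o(1))n$ elements of $A$ lie within distance $\ell$ of any one hyperplane.
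\end{definition}

In Lemmas \ref{lem:split}--\ref{lem:conclusion}, the sets $A$ are $\theta$-spread, $D$ is a fixed compact set, and $x_n$ are points such that
\begin{equation}\label{eq:standing}
q^{-1}\,\PP(S_A\in x_n+D)\to p>0.
\end{equation}
We pass to subsequences freely.

\begin{lemma}\label{lem:split}
Let $\eta>0$. For large $n$, every $A'\subseteq A$ with $|A'|\ge(\theta+\eta)n$ has a partition $A'=A'_1\cup A'_2$ with $\rho(A'_i,B)\le Cq$ for $i=1,2$, where $C$ depends only on $d$ and $\eta$. In particular, $\rho(A,B)=O(q)$.
\end{lemma}

\begin{proof}
For large $n$, each of the sets $\{a\in A':|\ip{e}{a}|\ge1\}$, with $e$ a unit vector, has at least $\eta n/2$ elements. Such a set is determined by the position of $e$ relative to $2n$ affine hyperplanes, so there are $O(n^d)$ of them. By Hoeffding's inequality, with probability tending to one, both parts of a random partition of $A'$ contain at least $\eta n/6$ elements of each of these sets. Apply Theorem \ref{thm:halasz} to the two parts. The last assertion follows on taking $A'=A$, since adding an independent summand cannot increase $\rho$.
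\end{proof}

Next we show that \eqref{eq:standing} forces $A$ to have a single scale in each direction.

\begin{lemma}\label{lem:scale}
Along a subsequence, there are invertible linear maps $T=T_n$ with $\|T\|\to0$ such that the empirical measures $\mu_n$ of $TA$ converge weakly to a probability measure $\mu$ which gives mass at most $\theta$ to every hyperplane.
\end{lemma}

\begin{proof}
The main step is the following.

\begin{claim}\label{claim:scale}
For every $\eta>0$ there is $L>1$ such that, for all large $n$ and all $\xi\in\R^d$, if at least $(\theta+\eta)n$ elements $a\in A$ satisfy $|\ip{\xi}{a}|\le1$, then fewer than $\eta n$ satisfy $|\ip{\xi}{a}|\ge L$.
\end{claim}

Suppose that $A'=\{a\in A:|\ip{\xi}{a}|\le1\}$ has at least $(\theta+\eta)n$ elements and that at least $\eta n$ elements satisfy $|\ip{\xi}{a}|\ge L$. As $A$ is $\theta$-spread, $|\xi|\le1$ for large $n$. Split $A'$ by Lemma \ref{lem:split}, and put $Y_i=\ip{\xi}{S_{A'_i}-\E S_{A'_i}}$. Hoeffding's inequality gives $\PP(|Y_i|\ge t)\le2e^{-2t^2/n}$.

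For $y\in\R^d$, let $u(y)=\ip{\xi}{y-\E S_{A'}}$. If $S_{A'}\in y+B$, then $|Y_i|\ge(|u(y)|-1)/2$ for some $i$. Conditioning on $S_{A'_i}$ and using the concentration bound for the other part, we obtain
$$\PP(S_{A'}\in y+B)\le4Cq\,e^{-(|u(y)|-1)_+^2/(2n)}\le C'q\,e^{-u(y)^2/(4n)}.$$
Now fix $x$ and take $y=x-S_{A\setminus A'}$. By Theorem \ref{thm:erdos}, the random variable $u(y)$ lies in a given half-open interval of length $\sqrt n$ with probability at most $(\sqrt n/L+1)(\eta n)^{-1/2}$. Summing over consecutive intervals gives
$$\rho(A,B)\le C''q\,(L^{-1}+n^{-1/2}),$$
with $C''$ depending only on $d$ and $\eta$. Since $D$ is covered by finitely many unit balls, this contradicts \eqref{eq:standing} when $L$ and $n$ are large. Claim \ref{claim:scale} is proved.

\smallskip

Let $\tau=(1+\theta)/2$, and let $K$ be the set of those $\xi$ for which $|\ip{\xi}{a}|\le1$ holds for at least $\tau n$ elements of $A$. This set is closed and contains a neighborhood of $0$. Also $\sup_{\xi\in K}|\xi|\to0$, because $A$ is $\theta$-spread and $\tau>\theta$. Choose $\xi_1,\ldots,\xi_d\in K$ with $|\det(\xi_1,\ldots,\xi_d)|$ maximal. By Cramer's rule,
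\begin{equation}\label{eq:cramer}
\sum_it_i\xi_i\in K\quad\text{implies}\quad\max_i|t_i|\le1.
\end{equation}
Put $Tx=(\ip{\xi_1}{x},\ldots,\ip{\xi_d}{x})$. Then $\|T\|\to0$. Claim \ref{claim:scale}, applied to each $\xi_i$ with arbitrary $\eta\le\tau-\theta$, shows that the measures $\mu_n$ are tight. So they converge along a subsequence to a probability measure $\mu$.

Suppose that $\mu(t^\perp)>\theta+\eta$ for some $t\ne0$ and some $0<\eta\le1-\tau$. Fix $R>0$ and put $\xi=R\sum_it_i\xi_i$. For large $n$, the open set $\{y:R|\ip{t}{y}|<1\}$ has $\mu_n$-measure at least $\theta+\eta$. Claim \ref{claim:scale} then gives $\xi/L\in K$, so $R\max_i|t_i|\le L$ by \eqref{eq:cramer}. This is false for large $R$.
\end{proof}

Let $H$ be the closed subgroup of $\R^d$ generated by $\supp\mu$. It spans $\R^d$, since $\theta<1$. Composing $T$ with a fixed linear map, we may assume that
$$H=\R^r\times\Z^s,\qquad r+s=d.$$
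For the moment we allow $r=0$. Write $G=G(\mu)$. For a finite set $X$, the modulus of the characteristic function of $S_X$ is
\begin{equation}\label{eq:char}
\varphi_X(\xi)=\prod_{a\in X}|\cos\pi\ip{\xi}{a}|\le\exp\Big(-\frac12\sum_{a\in X}\sin^2\pi\ip{\xi}{a}\Big).
\end{equation}
The following is the estimate at the larger of the two scales.

\begin{lemma}\label{lem:coarse}
Let $\Omega_n$ be $n^{d/2}$ times the law of $T(S_A-x_n)$. Along a subsequence, $\Omega_n$ converges vaguely to a locally finite measure $\Omega$, and the restriction of $\Omega$ to $H$ is at most $G\lambda$.
\end{lemma}

\begin{proof}
Put $H^\perp=\{0\}\times\Z^s$. Let $h\ge0$ be continuous and integrable, with $\widehat h$ compactly supported. We first show that
\begin{equation}\label{eq:band}
\limsup\int h\,d\Omega_n\le G\sum_{k\in H^\perp}|\widehat h(k)|.
\end{equation}
By Fourier inversion, $\int h\,d\Omega_n\le n^{d/2}\int|\widehat h|\,\varphi_{TA}$. The functions $\int\sin^2\pi\ip{\xi}{b}\,d\mu_n(b)$ of $\xi$ converge uniformly on compact sets to the corresponding function for $\mu$, which vanishes only on $H^\perp$. So for each $\delta>0$, by \eqref{eq:char}, the points at distance at least $\delta$ from $H^\perp$ make an exponentially small contribution.

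Fix $0<\eps<1$, and fix $R$ such that $\mu(\partial(RB))=0$ and $\Sigma_R=\int_{RB}xx^Td\mu$ is positive definite. Take $\delta<1/2$ so small that $\sin^2\pi t\ge(1-\eps)\pi^2t^2$ for $|t|\le(1+R)\delta$. Given $k\in H^\perp$, let $J$ be the set of $b\in TA\cap RB$ for which $\ip{k}{b}$ is congruent modulo $1$ to a number $u_b$ with $|u_b|\le\delta$. Since $\ip{k}{\cdot}$ is integer valued on $\supp\mu$, we have $n^{-1}\sum_{b\in J}bb^T\to\Sigma_R$. For $|\zeta|\le\delta$,
\begin{align*}
\sum_{b\in TA}\sin^2\pi\ip{k+\zeta}{b}&\ge(1-\eps)\pi^2\sum_{b\in J}(u_b+\ip{\zeta}{b})^2\\
&\ge(1-\eps)\pi^2\sum_{b\in J}\ip{\zeta-\zeta_n}{b}^2,
\end{align*}
where $\zeta_n$ minimizes the middle sum over $\R^d$. Evaluating the Gaussian integral, we get
$$\limsup\,n^{d/2}\int_{k+\delta B}\varphi_{TA}\le\left(\frac{2}{\pi(1-\eps)}\right)^{d/2}(\det\Sigma_R)^{-1/2}.$$
Only finitely many $k$ are relevant. Letting $\delta\to0$, $\eps\to0$ and $R\to\infty$ gives \eqref{eq:band}. This includes the case of an infinite second moment, in which the increasing matrices $\Sigma_R$ have unbounded trace, and hence unbounded determinant.

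Let $f(t)=(\sin\pi t/(\pi t))^2$, so that $\widehat f(\xi)=(1-|\xi|)_+$. For $m\ge1$ and $(y,j)\in\R^r\times\R^s$, take
$$h(u,v)=\prod_{i=1}^rmf(m(u_i-y_i))\prod_{i=1}^sf(v_i-j_i).$$
The right side of \eqref{eq:band} is then $G$. As $h$ is positive near the arbitrary point $(y,j)$, the measures $\Omega_n$ are bounded on each compact set. Hence a subsequence has a vague limit $\Omega$, and $\int h\,d\Omega\le G$. For $j\in\Z^s$, it follows that the restriction of $\Omega$ to $\R^r\times\{j\}$, convolved with the approximate identity $\prod_imf(mu_i)$, is everywhere at most $G$. Letting $m\to\infty$ finishes the proof.
\end{proof}

At the smaller scale, nearly every element of $A$ is an almost period of the law of $S_A$. For a continuous, compactly supported function $\psi$, put
$$F_\psi(x)=q^{-1}\,\E\,\psi(S_A-x).$$
For a set $X$, let $X^{(k)}$ be the set of sums of at most $k$ elements of $X\cup(-X)$, repetitions being allowed.

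\begin{lemma}\label{lem:periods}
There are sets $A_*\subseteq A$ with $|A_*|=n-o(n)$ such that, for every fixed $\psi$ and $k$,
$$\max_{z\in A_*^{(k)}}\ \sup_x|F_\psi(x+z)-F_\psi(x)|\to0.$$
\end{lemma}

\begin{proof}
Split $A=A'_1\cup A'_2$ by Lemma \ref{lem:split}. Let $g(x)=e^{-\pi|x|^2}$, and let $S,S'$ be independent copies of $S_{A'_i}$. For every $\xi_0$, Fourier inversion gives
$$\int g(\xi-\xi_0)\,\varphi_{A'_i}(\xi)^2\,d\xi\le\E\,g(S-S')=O(\rho(A'_i,B))=O(q).$$
Since $2\varphi_A\le\varphi_{A'_1}^2+\varphi_{A'_2}^2$, the integral of $\varphi_A$ over any unit ball is $O(q)$. With $\omega(\xi)=(1+|\xi|)^{-d-1}$, we therefore have $\int\omega\varphi_A=O(q)$. Define
$$\Delta(a)=q^{-1}\int\omega(\xi)\,\varphi_A(\xi)\,|\sin\pi\ip{\xi}{a}|\,d\xi.$$
Where $\sum_a\sin^2\pi\ip{\xi}{a}>\sqrt n$, we have $\varphi_A(\xi)\le e^{-\sqrt n/2}$ by \eqref{eq:char}. Elsewhere, the average of $|\sin\pi\ip{\xi}{a}|$ over $a\in A$ is at most $n^{-1/4}$ by the Cauchy--Schwarz inequality. So the average of $\Delta(a)$ is $O(n^{-1/4})$, and
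$$A_*=\{a\in A:\Delta(a)\le n^{-1/8}\}$$
has $n-o(n)$ elements.

If $\psi$ is smooth, then $|\widehat\psi|=O(\omega)$, and Fourier inversion gives $|F_\psi(x\pm a)-F_\psi(x)|=O(\Delta(a))$ uniformly in $x$. The assertion follows by the triangle inequality. A general $\psi$ is a uniform limit of smooth functions supported in a fixed ball, and $\rho(A,B)=O(q)$, so the assertion extends to it.
\end{proof}

We can now compare the two scales. Call a continuous, compactly supported function $\psi\ge0$ a {\it window} if $\liminf F_\psi(x_n)\ge p$. By \eqref{eq:standing}, this holds whenever $\psi\ge1$ on $D$. A sequence of finite sets $X$ has {\it overlap at most $N$} with respect to $\psi$ if
$$\limsup_n\ \sup_y\sum_{z\in X}\psi(y-z)\le N.$$

\begin{lemma}\label{lem:transfer}
Let $\psi$ be a window, let $k$ be fixed, and let $X\subseteq A_*^{(k)}$ have overlap at most $N$. Then, for every compact $Q\subseteq\R^d$,
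$$\limsup\frac{|TX\cap Q|}{n}\le\frac Np\,\Omega(Q).$$
\end{lemma}

\begin{proof}
Let $X'=\{z\in X:Tz\in Q\}$ and fix $\eps>0$. For large $n$ we have $T(\supp\psi)\subseteq\eps B$. Then $\sum_{z\in X'}\psi(S_A-x_n-z)$ vanishes unless $T(S_A-x_n)\in Q+\eps B$, and it never exceeds $N+o(1)$. Taking expectations and using Lemma \ref{lem:periods}, we obtain
$$(p-o(1))\,|X'|\le\sum_{z\in X'}F_\psi(x_n+z)\le(N+o(1))\,n\,\Omega_n(Q+\eps B).$$
Since $Q+\eps B$ is compact, $\limsup\Omega_n(Q+\eps B)\le\Omega(Q+\eps B)$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:conclusion}
Suppose that $A_*$ has overlap at most $N$ with respect to some window $\psi$. Then $r\ge1$, the projection $w$ of $\mu$ to $\Z^s$ is a $\theta$-profile, and
$$\mu\le\frac{NG}{p}\,\lambda,\qquad p\le Nc(w).$$
\end{lemma}

\begin{proof}
Suppose first that $r=0$. Then $\mu$ has an atom, say at $b$. Fix $k\ge1$ and put $C=\{a\in A_*:|Ta-b|\le1/(4k)\}$, so that $\liminf|C|/n\ge\mu(\{b\})$. Let $a,a'\in C$ be at maximal distance, and let
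$$X=\bigcup_{j=0}^{k-1}\big(C+2j(a-a')\big).$$
Points in different translates are at distance at least $|a-a'|\ge1$. Hence $X$ is separated and $|X|=k|C|$. Moreover, $X\subseteq A_*^{(4k)}$ and $TX\subseteq b+2B$. All separated sets have overlap at most some $N_0$ depending only on $\psi$. So Lemma \ref{lem:transfer} gives $pk\,\mu(\{b\})\le N_0\,\Omega(b+2B)$ for every $k$, which is impossible. Thus $r\ge1$.

The empirical measures of $TA_*$ also converge to $\mu$. Applying Lemma \ref{lem:transfer} with $X=A_*$ to shrinking compact neighborhoods of a compact set $Q$, we find that $\mu(Q)\le(N/p)\,\Omega(Q)$. As $\mu$ is carried by $H$, Lemma \ref{lem:coarse} gives $\mu\le(NG/p)\lambda$. In particular $G>0$, so $\mu$ has finite second moments. Lemma \ref{lem:moment}(b) now shows that $w$ is a $\theta$-profile and that $G\le(NG/p)\,c(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
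Dilating $A$ does not change $\rho(A)$. After a sufficiently large dilation, $A$ is separated and no $d$ linearly independent elements of $A$ lie within distance $n$ of a common hyperplane. The sets are then $\theta$-spread.

If the upper bound fails, then \eqref{eq:standing} holds along a subsequence with $D=\{0\}$ and $p>c_d(\theta)$; note that $\rho(A)/q$ is bounded by Lemma \ref{lem:split}. Choose a continuous $\psi$ supported in $\frac13B$, with $0\le\psi\le1$ and $\psi(0)=1$. This is a window with respect to which separated sets have overlap at most $1$. Lemma \ref{lem:conclusion} gives $p\le c(w)\le c_d(\theta)$, a contradiction.

For the examples, first let $w$ be a finitely supported $\theta'$-profile, where $\theta'<1$. Form $A\subseteq\Z^r\times\Z^s$ by taking, for each $j$ in the support of $w$, the $w_jn+O(1)$ points of $\Z^r\times\{j\}$ nearest to $(0,j)$, with $n$ points in all. For $T(u,v)=(n^{-1/r}u,v)$, the empirical measures of $TA$ converge to $\mu_w$. A hyperplane has $\mu_w$-measure zero unless it contains $\R^r\times\{0\}$, so it always has measure at most $\theta'$. By compactness of the set of hyperplanes, no hyperplane contains more than $(\theta'+o(1))n$ elements of $A$. Since $\det T=1/n$, Lemmas \ref{lem:lower} and \ref{lem:moment}(a) give
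$$\rho(A)\ge(c(w)-o(1))\,q.$$

An arbitrary $\theta$-profile $w$ can be truncated and renormalized to give finitely supported $\theta'$-profiles $w'$ with $\theta'\to\theta$ and $c(w')\to c(w)$. Comparison with \eqref{eq:halasz}, for the proportion $(1+\theta)/2$, shows that $c_d(\theta)$ is finite. A diagonal choice among these examples attains $c_d(\theta)$. Finally, $c_d(0)=c_d$ by Lemma \ref{lem:moment}(c).
\end{proof}

\section{The Case of Equality}\label{sec:equality}

Equality in \eqref{eq:main} holds for the $n$ integer points nearest to the origin, and hence for their images under invertible linear maps. By Lemma \ref{lem:lower}, it still holds if $o(n)$ of these points are exchanged for other integer points in the ball of twice the radius. Thus the error term in the following theorem cannot be improved.

\begin{theorem}\label{thm:inverse}
Let $A\subseteq\R^d$ be sets of $n$ elements with $o(n)$ elements in any hyperplane. Suppose that
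$$\rho(A)=(c_d+o(1))\,n^{-1-d/2}.$$
Then there are lattices $\Lambda_n$ and ellipsoids $E_n$ centered at the origin such that the symmetric difference of $A$ and $\Lambda_n\cap E_n$ has $o(n)$ elements.
\end{theorem}

To produce the lattice we need the Steinitz lemma, in the form given by Grinberg and Sevast'yanov \cite{GS}.

\begin{theorem}\label{thm:steinitz}
A finite sequence of vectors of $B\subseteq\R^d$ with sum zero can be reordered so that all its partial sums lie in $dB$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. Dilate $A$ so that the sets are $0$-spread and $A^{(n)}$ is separated. We apply the lemmas of Section \ref{sec:discrete} with $D=\{0\}$, $p=c_d$, $N=1$ and the window used in the proof of Theorem \ref{thm:discrete}.

Lemma \ref{lem:conclusion} gives $c(w)\ge c_d$, so $s=0$ by Lemma \ref{lem:moment}(c). Equality then holds in Lemma \ref{lem:moment}(b) with $M=G/p$. Hence $\mu$ is uniform on a centered ellipsoid $E$ of volume $p/G$. As $H=\R^d$ and $A_*^{(k)}$ is separated, Lemmas \ref{lem:coarse} and \ref{lem:transfer} yield
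\begin{equation}\label{eq:full}
\limsup\frac{|TA_*^{(k)}\cap Q|}{n}\le\frac{\vol Q}{\vol E}
\end{equation}
for every fixed $k$ and every compact $Q$. Composing $T$ with a fixed linear map, we may assume that $E=B$. Put $Y=TA_*\cap B$. Then $|Y|=n-o(n)$, and the empirical measures of $Y$ converge to the uniform measure on $B$.

\begin{claim}\label{claim:difference}
For every fixed $k$ and all large $n$, we have $Y^{(k)}\cap B\subseteq Y-Y$.
\end{claim}

Otherwise, along a subsequence, there are $z_n\in Y^{(k)}\cap B$ such that $Y$ and $Y+z_n$ are disjoint and $z_n\to z\in B$. The ball $Q=\frac12z+\frac12B$ lies in both $B$ and $B+z$. So each of $Y$ and $Y+z_n$ has $(2^{-d}+o(1))n$ points in $Q$. Both sets lie in $Y^{(k+1)}$, which by \eqref{eq:full} has at most $(2^{-d}+o(1))n$ points in $Q$. This contradiction proves the claim.

\begin{claim}\label{claim:closure}
For all large $n$, we have $Y^{(2d+3)}\cap(d+1)B\subseteq Y^{(2d+2)}$.
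\end{claim}

For large $n$, every point of $B$ is within distance $1/2$ of $Y$. If $|z|>1$, subtracting a point of $Y$ within distance $1/2$ of $z/|z|$ reduces the norm of $z$ by at least $1/2$. Starting from $z\in Y^{(2d+3)}\cap(d+1)B$, at most $2d$ such steps lead to a point of $Y^{(4d+3)}\cap B$. This point belongs to $Y-Y$ by Claim \ref{claim:difference}, and Claim \ref{claim:closure} follows.

\smallskip

Let $\Lambda$ be the group generated by $Y$, and let $z\in\Lambda\cap B$. Write $z$ as a sum of elements of $Y\cup(-Y)$. Apply Theorem \ref{thm:steinitz} to these elements together with $-z$, and then remove the term $-z$. This orders the summands so that all partial sums lie in $(d+1)B$. By Claim \ref{claim:closure} and induction, all partial sums belong to $Y^{(2d+2)}$. Consequently
$$Y\subseteq\Lambda\cap B\subseteq Y^{(2d+2)}\cap B.$$
Thus $\Lambda$ is discrete. It spans $\R^d$, so it is a lattice, and \eqref{eq:full} gives $|\Lambda\cap B|\le n+o(n)$. The theorem follows with $\Lambda_n=T^{-1}\Lambda$ and $E_n=T^{-1}B$.
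\end{proof}

\section{The Continuous Case}\label{sec:continuous}

Let $D\subseteq\R^d$ be a nonempty compact set. If $A$ is taken from a lattice $\Lambda$, two effects compete in $\rho(A,D)$. A fine lattice places many possible sums in $D$. However, a separated set can occupy only a small fraction of a fine lattice, and this makes each sum less likely. The constant $\nu(D)$ in \eqref{eq:target} expresses the best balance between the two.

For a bounded set $W$, let $\sep(W)$ be the largest size of a separated subset of $W$. Let $\Gamma\subseteq\R^d$ be a closed subgroup with Haar measure $m$, which we take to be counting measure when $\Gamma$ is discrete. Write $\Gamma_R=\Gamma\cap RB$.

\begin{definition}
We put
$$\alpha(\Gamma)=\inf_{R>0}\frac{\sep(\Gamma_R)}{m(\Gamma_R)},\qquad\nu(\Gamma,D)=\alpha(\Gamma)\,\sup_{y\in\R^d}m(\Gamma\cap(D-y)).$$
The {\rm packing constant} $\nu(D)$ is the supremum of $\nu(\Lambda,D)$ over all lattices $\Lambda\subseteq\R^d$.
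\end{definition}

Let $Q,W\subseteq\Gamma$ be compact and let $P\subseteq Q$ be separated. Integrating $|P\cap(\gamma+W)|$ over $\gamma\in\Gamma$ shows that
\begin{equation}\label{eq:average}
\sep(Q)\,m(W)\le\sep(W)\,m(Q-W).
\end{equation}
Hence, if compact sets $Q_k\subseteq\Gamma$ satisfy $m(Q_k+\Gamma_R)/m(Q_k)\to1$ for each $R$, then
\begin{equation}\label{eq:folner}
\limsup_k\frac{\sep(Q_k)}{m(Q_k)}\le\alpha(\Gamma).
\end{equation}
Since $m(\Gamma_R)$ is asymptotic to a constant times a power of $R$, this applies to large balls. So the infimum defining $\alpha(\Gamma)$ is also the limit as $R\to\infty$, and $\alpha(\Gamma)$ is the maximal density of a separated subset of $\Gamma$.

\begin{theorem}\label{thm:continuous}
Let $D\subseteq\R^d$ be nonempty and compact, and let the sets $A\subseteq\R^d$ be $\theta$-spread. Then
$$\rho(A,D)\le(c_d(\theta)\,\nu(D)+o(1))\,n^{-1-d/2}.$$
There are $\theta$-spread sets for which equality holds if $\theta=0$, and also if $D$ has diameter less than one.
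\end{theorem}

We do not claim that the bound is sharp in the remaining cases. Before the proof, we show that passing from lattices to general closed subgroups does not increase the packing constant.

\begin{lemma}\label{lem:packing}
We have $1\le\nu(D)\le\sep(D)$. Moreover, $\nu(\Gamma,D)\le\nu(D)$ for every closed subgroup $\Gamma\subseteq\R^d$.
\end{lemma}

\begin{proof}
The lattice $\Z^d$ gives $\nu(D)\ge1$. The upper bound follows from \eqref{eq:average} with $W=\Lambda\cap(D-y)$ and $Q=\Lambda_R$, on letting $R\to\infty$.

Write $\Gamma=V\oplus L$, where $V$ is a subspace, of dimension $k$ say, and $L$ is a discrete subgroup of $V^\perp$. As $\nu(\Gamma,D)$ does not depend on the normalization of $m$, we may take $m$ to be Lebesgue measure times counting measure. Let $L_1$ and $L_2$ be the groups generated by orthonormal bases of $V$ and of the orthogonal complement of the span of $\Gamma$, respectively. For $t>0$, put $\Gamma'=tL_1\oplus L$ and $\Lambda=\Gamma'\oplus L_2$. Then $\Lambda$ is a lattice. Averaging over translations by a fundamental cube of $tL_1$ gives
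\begin{equation}\label{eq:count}
\sup_y|\Lambda\cap(D-y)|\ge t^{-k}\sup_ym(\Gamma\cap(D-y)).
\end{equation}

Since $L$ is discrete, there is $0<c\le1$ such that any two points $v+l$ and $v'+l'$ of $\Gamma$ at distance at least $1$ satisfy $|l-l'|\ge1$ or $|v-v'|\ge c$. Fix $0<\eps<1$ and take $t\sqrt k\le\eps c$. In a largest separated subset of $\Gamma_R$, replace each component $v$ by a point of $tL_1$ nearest to $(1+\eps)v$. A difference $|v-v'|\ge c$ does not decrease under this operation. So we obtain a separated set $P\subseteq\Gamma'_{R'}$ of size $\sep(\Gamma_R)$, where $R'=(1+\eps)R+1$.

The set $P+(L_2\cap R'B)$ is a separated subset of $\Gamma'_{R'}+(L_2\cap R'B)$, and
$$|\Gamma'_{R'}|\le(1+o(1))\,t^{-k}(1+\eps)^d\,m(\Gamma_R)\qquad(R\to\infty).$$
Applying \eqref{eq:folner} in $\Lambda$, we get $\alpha(\Lambda)\ge t^k(1+\eps)^{-d}\alpha(\Gamma)$. Together with \eqref{eq:count}, this gives $\nu(D)\ge(1+\eps)^{-d}\nu(\Gamma,D)$. Let $\eps\to0$.
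\end{proof}

\noindent{\bf Remark.} Lemma \ref{lem:packing} shows that $\nu(D)=\sep(D)$ whenever some largest separated subset of $D$ lies in a translate of a separated lattice. Thus $\nu(D)=1$ if $D$ has diameter less than one. In the plane, the hexagonal lattice gives $\nu(B)=7$, so the sharp bound for a closed unit disc and $0$-spread sets is $(56+o(1))n^{-2}$. Taking $\Gamma=\R^d$ gives $\alpha(\R^d)\vol(RB)\le\nu(RB)\le\sep(RB)$. Both extremes are asymptotic to $\delta_d(2R)^d$, as stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
For the upper bound, we may assume that \eqref{eq:standing} holds, and we must show that $p\le c_d(\theta)\nu(D)$. By Lemma \ref{lem:conclusion}, it is enough to find windows with respect to which the overlap of $A_*$ exceeds $\nu(D)$ by arbitrarily little.

Let $\sigma_n$ be $q^{-1}$ times the law of $S_A-x_n$. These measures are uniformly bounded on unit balls by Lemma \ref{lem:split}, so we may assume that they converge vaguely to a measure $\sigma$. Let $\Gamma$ be the closed group of translations which preserve $\sigma$, with Haar measure $m$. By Lemma \ref{lem:periods},
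\begin{equation}\label{eq:period}
\text{if $a_n,a_n'\in A_*$ and $a_n-a_n'\to\gamma$ along a subsequence, then $\gamma\in\Gamma$.}
\end{equation}
Indeed, for every test function $\psi$, the numbers $F_\psi(x_n+a_n-a'_n)$ and $F_\psi(x_n)$ have the same limit, and these limits are $\int\psi(y-\gamma)\,d\sigma(y)$ and $\int\psi\,d\sigma$.

For $k\ge1$, let $\psi_k(y)=(1-k\dist(y,D))_+$. All these functions are supported in a fixed ball $R_0B$. For $R>0$, put
$$\psi(y)=\frac1{m(\Gamma_R)}\int_{\Gamma_R}\psi_k(y-\gamma)\,dm(\gamma),\qquad I_k=\max_{y\in R_0B}\int_\Gamma\psi_k(y+\gamma)\,dm(\gamma).$$
The invariance of $\sigma$ gives $\int\psi\,d\sigma=\int\psi_k\,d\sigma\ge p$. Hence $\psi$ is a window.

To estimate the overlap, let $y_n$ be any points. The sets $(y_n-A_*)\cap\supp\psi$ are separated and of bounded size. Along a subsequence they converge to a separated set $P\subseteq(R+R_0)B$, and then $\sum_{a\in A_*}\psi(y_n-a)\to\sum_{z\in P}\psi(z)$. By \eqref{eq:period}, $P$ lies in a single coset of $\Gamma$. If the last sum is nonzero, this coset contains a point $y\in R_0B$. Then $P-y\subseteq\Gamma_{R+2R_0}$, and $\psi(z)\le I_k/m(\Gamma_R)$ for each $z\in P$. Therefore $A_*$ has overlap at most
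$$\frac{\sep(\Gamma_{R+2R_0})}{m(\Gamma_R)}\,I_k.$$
As $R\to\infty$, this tends to $\alpha(\Gamma)I_k$. As $k\to\infty$, the continuous functions whose maxima define $I_k$ decrease to $y\mapsto m(\Gamma\cap(D-y))$. Since $R_0B$ is compact, their maxima converge to the maximum of the limit on $R_0B$. Thus $\lim_k\alpha(\Gamma)I_k\le\nu(\Gamma,D)\le\nu(D)$ by Lemma \ref{lem:packing}, and the upper bound is proved.

If $D$ has diameter less than one, then $\nu(D)=1$, and sufficiently large dilates of the examples in Theorem \ref{thm:discrete} give equality.

Finally, let $\theta=0$. Fix a lattice $\Lambda$ and a point $y$ such that $D_0=\Lambda\cap(D-y)$ is as large as possible. Let $R_n$ be the least radius with $\sep(\Lambda_{R_n})\ge n$, and let $A$ be a separated subset of $\Lambda_{R_n}$ with $n$ elements. Then
\begin{equation}\label{eq:radius}
n=(1+o(1))\,\alpha(\Lambda)\,\kappa_dR_n^d/\det\Lambda.
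\end{equation}
A slab of bounded width contains $O(R_n^{d-1})=o(n)$ points of $A$, so these sets are $0$-spread. Let $\mu$ be a weak limit of the empirical measures of $R_n^{-1}A$. By \eqref{eq:folner} and \eqref{eq:radius}, we have $\mu(Q)\le\vol(Q)/\kappa_d$ for every open cube $Q$. Since $\mu$ is a probability measure on $B$, it must be the uniform one, for which $G(\mu)=c_d/\kappa_d$. Lemma \ref{lem:lower} with $Tx=x/R_n$, together with \eqref{eq:radius}, now gives
$$\rho(A,D)\ge\rho(A,D_0)\ge(c_d\,\alpha(\Lambda)\,|D_0|-o(1))\,q=(c_d\,\nu(\Lambda,D)-o(1))\,q.$$
A diagonal choice along lattices with $\nu(\Lambda,D)\to\nu(D)$ produces $0$-spread sets for which equality holds.
\end{proof}

\end{document}
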